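\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bx}{\operatorname{box}}

\begin{document}
\pagestyle{headings}
\title{Approximation Algorithms and Lower Bounds for Boxicity on Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The boxicity $\bx(G)$ of a graph $G$ is the least dimension in which $G$ is an intersection graph of axis parallel boxes. On general graphs it is hard to approximate within a factor $n^{1-\epsilon}$. We show that on every proper minor-closed class it can be approximated in polynomial time within a constant factor that does not depend on the class. We compute a representation of dimension at most $2\bx(G)+1$ in linear FPT time with treewidth as the parameter, and one of dimension at most $6\bx(G)+3$ in polynomial time if $G$ excludes a fixed minor.

In neither setting is there an approximation scheme. For every $\epsilon>0$, a factor $2-\epsilon$ is NP-hard to achieve on some proper minor-closed class. On graphs of bounded treewidth, dimension $\bx(G)+1$ can be achieved in time $n^{O(\log\log n)}$, and under the Exponential Time Hypothesis this running time is optimal even for a factor $1.02$. Under that hypothesis, this gives a negative answer to the question of Bruhn, Chopin, Joos and Schaudt whether their additive approximation for pathwidth extends to treewidth.
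\end{abstract}

\section{Introduction}
A \emph{box representation} of dimension $d$ of a graph $G(V,E)$ is a family of $d$ interval graphs on $V$ whose edge sets intersect in $E$. Equivalently, it assigns axis parallel boxes in $\mathbb{R}^d$ to the vertices so that two boxes meet exactly when their vertices are adjacent. The least such $d$ is the \emph{boxicity} $\bx(G)$, a parameter due to Roberts \cite{Roberts}.

Sparse graphs often have small boxicity. It is at most $2$ for outerplanar graphs \cite{Scheinerman}, at most $3$ for planar graphs \cite{Thomassen}, at most $w+2$ for graphs of treewidth $w$ \cite{CS}, and $O(h^2\log h)$ for $K_h$-minor-free graphs \cite{EW}. These are worst-case bounds. They say little about a given graph, whose boxicity may be far smaller.

Finding a representation of nearly optimal dimension is difficult. It is NP-complete to decide whether $\bx(G)\le2$ \cite{Krat94}, and no polynomial time algorithm achieves a factor $n^{1-\epsilon}$ unless $NP=ZPP$ \cite{CLN}. Attention has therefore turned to structural parameters. Boxicity is fixed-parameter tractable (FPT) with respect to vertex cover number \cite{ACS}, cluster vertex deletion number \cite{BCJS} and treedepth \cite{DGGGW}. Adiga, Babu and Chandran \cite{ABC} obtained dimension $2\bx(G)+b$ in FPT time, given $k$ vertices whose deletion leaves a graph with a known representation of dimension $b$. Their theorem covers the feedback vertex set number and the planar vertex deletion number.

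The closest earlier work is that of Bruhn, Chopin, Joos and Schaudt \cite{BCJS}. They obtained dimension $\bx(G)+1$ in linear FPT time with pathwidth as the parameter, and asked whether their algorithm can be lifted to treewidth. To our knowledge, no polynomial time algorithm for graphs of bounded treewidth was known with an approximation factor independent of the width.

\subsection*{Our results}
Throughout, $n$ is the number of vertices. We begin with the algorithms.

\begin{theorem}\label{thtw}
Given a graph $G$ of treewidth $w$, a box representation of $G$ of dimension at most $2\bx(G)+1$ can be computed in time $2^{2^{O(w\log w)}}n$.
\end{theorem}

\begin{theorem}\label{thminor}
For every fixed graph $H$, a box representation of an $H$-minor-free graph $G$ of dimension at most $6\bx(G)+3$ can be computed in polynomial time.
\end{theorem}

The next theorem determines the time needed for an additive approximation on graphs of bounded treewidth. The Exponential Time Hypothesis (ETH) \cite{IP} implies that 3-SAT with $\nu$ variables cannot be solved in time $2^{o(\nu)}$.

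\begin{theorem}\label{theth}
\begin{itemize}
\item[(a)] For every fixed $w$, a box representation of dimension at most $\bx(G)+1$ of a graph $G$ of treewidth $w$ can be computed in time $n^{O(\log\log n)}$.
\item[(b)] Assume ETH. For every constant $c\ge0$ there is a constant $w$ such that no algorithm running in time $n^{o(\log\log n)}$ computes a number between $\bx(G)$ and $1.02\bx(G)+c$ for all graphs $G$ of treewidth at most $w$.
\end{itemize}
\end{theorem}

On general minor-closed classes the obstacle is stronger.

\begin{theorem}\label{thnp}
For all $\epsilon>0$ and $c\ge0$ there is an $h$ such that it is NP-hard to compute a number between $\bx(G)$ and $(2-\epsilon)\bx(G)+c$ for $K_h$-minor-free graphs $G$.
\end{theorem}

The four theorems are proved in Sections \ref{sectw}--\ref{secnp}.

\medskip\noindent\textbf{Remarks:}
\begin{itemize}
\item[(1)] Under ETH, Theorem \ref{theth}(b) answers the question of \cite{BCJS} negatively. It does so for every constant additive error, and even if the degree of the polynomial may depend on $w$. By part (a), it cannot be replaced by NP-hardness unless NP has quasi-polynomial time algorithms.
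\item[(2)] We do not determine the best constants. Under ETH, the best asymptotic factor achievable in polynomial time for every fixed treewidth lies in $[1.02,2]$. Unless $P=NP$, the corresponding factor for proper minor-closed classes lies in $[2,6]$.
\item[(3)] Dynamic programming over orders of interval end points, completed by one extra interval graph, comes from \cite{BCJS}. Theorem \ref{theth}(a) is that method applied at logarithmic depth. Doubling the dimension to treat left and right separations apart appears in \cite{ABC}. The new point in Theorem \ref{thtw} is that after such a doubling, all forgotten vertices can be summarized in a bounded amount of information.
\end{itemize}

\noindent\textbf{Corollaries:} For $X\subseteq V$, the \emph{torso} of $X$ is obtained from $G[X]$ by making $N(C)$ a clique for every component $C$ of $G-X$. The first corollary extends the vertex deletion theorem of \cite{ABC}, at the cost of one dimension, from small sets $X$ to sets of any size whose torso has small treewidth.

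\begin{corollary}\label{cortorso}
Given $G$, a set $X$ whose torso has treewidth $w$, and a box representation of $G-X$ of dimension $b$, a box representation of $G$ of dimension at most $2\bx(G)+b+1$ can be computed in FPT time with parameter $w$.
\end{corollary}

\begin{corollary}\label{corposet}
For every fixed $H$, the dimension of a height-two poset whose comparability graph is $H$-minor-free can be approximated in polynomial time within an absolute constant factor.
\end{corollary}

\section{Prerequisites}
An \emph{interval supergraph} of $G$ assigns a closed interval $[l(v),r(v)]$ to every vertex so that adjacent vertices receive intersecting intervals. It \emph{separates} two vertices if their intervals are disjoint. Thus a box representation is a family of interval supergraphs that together separate every non-edge. We call its members \emph{dimensions}, and write $l_j,r_j$ for the end points in dimension $j$. When convenient, we assume that all end points in a dimension are distinct.

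A vertex is \emph{universal} in a dimension if its interval meets all the others. An interval supergraph of an induced subgraph of $G$ extends to one of $G$ by making the remaining vertices universal. Boxicity does not increase on passing to an induced subgraph, and deleting a vertex decreases it by at most one \cite{Roberts}.

\begin{lemma}\label{lmgap}
If an interval supergraph separates $u$ and $v$, then every common neighbour of $u$ and $v$ contains every point between their intervals. In particular, no two common neighbours of $u$ and $v$ are separated.
\end{lemma}
\begin{proof}
The interval of a common neighbour is connected and meets the intervals of both $u$ and $v$. \qed
\end{proof}

An \emph{elimination forest} of $G$ is a rooted forest $T$ on $V$ such that every edge of $G$ joins a vertex to one of its ancestors. Here a vertex is not its own ancestor. Let $B(v)$ be the set of ancestors of $v$ that have a neighbour in the subtree rooted at $v$. The \emph{width} of $T$ is $\max_v|B(v)|$. If $v'$ is a child of $v$, then $B(v')\subseteq B(v)\cup\{v\}$.

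The sets $B(v)\cup\{v\}$ form a tree decomposition. Conversely, take a rooted tree decomposition of width $w$ in which different vertices have different topmost bags, and order the vertices as their topmost bags are ordered. This gives an elimination forest of width at most $w$, because $B(v)$ lies in the topmost bag of $v$. Hence such a forest can be computed in time $2^{O(w^3)}n$ \cite{Bodlaender}.

Assign to each vertex of a rooted forest $T$ the interval between its first and last visit in a depth first search. Two of these intervals meet exactly when one vertex is an ancestor of the other. We denote this interval graph by $I_T$. If $T$ is an elimination forest of $G$, then $I_T$ is an interval supergraph of $G$.

\section{FPT Approximation of Boxicity with Treewidth as Parameter}\label{sectw}
In this section we prove Theorem \ref{thtw} and Corollary \ref{cortorso}. Fix an elimination forest $T$ of $G$ of width at most $w$.

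\begin{definition}
A \emph{one-sided representation} of $(G,T)$ of dimension $d$ consists of $d$ interval supergraphs of $G$ such that, whenever $u$ is an ancestor of $v$ and $uv\notin E$, we have $r_j(u)<l_j(v)$ for some $j$.
\end{definition}

A box representation together with its mirror image is a one-sided representation. Conversely, a one-sided representation together with $I_T$ is a box representation. So Theorem \ref{thtw} follows from the next lemma.

\begin{lemma}\label{lmdp}
A one-sided representation of $(G,T)$ of minimum dimension can be computed in time $2^{2^{O(w\log w)}}n$.
\end{lemma}
\begin{proof}
The minimum dimension is at most $2\bx(G)\le2w+4$ by \cite{CS}. We test each $d\le 2w+4$. The idea is to place every new end point as far to the right as the end points of $B(v)$ allow. An ancestor outside $B(v)$ then matters only through the gaps, between end points of $B(v)$, in which its right end points lie.

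\smallskip\noindent\emph{States and moves.}
A \emph{state} at $v$ is a pair $(\pi,S)$. Here $\pi=(\pi_1,\dots,\pi_d)$, each $\pi_j$ is a linear order of the symbols $l(u),r(u)$ for $u\in B(v)$, and $S\subseteq\{0,\dots,2|B(v)|\}^d$. At a root, the orders and $S$ are empty.

A \emph{move} inserts $l(v)$ and $r(v)$, in this order, into each $\pi_j$, giving an order $\pi'_j$. For $s\in S$, let $P_j(s)$ be the shortest prefix of $\pi'_j$ that contains $s_j$ symbols of $\pi_j$. The move is \emph{legal} if the following conditions hold.
\begin{itemize}
\item[(i)] If $u\in B(v)$ is adjacent to $v$, then in every $\pi'_j$ the symbol $l(u)$ precedes $r(v)$, and $l(v)$ precedes $r(u)$.
\item[(ii)] If $u\in B(v)$ is not adjacent to $v$, then $r(u)$ precedes $l(v)$ in some $\pi'_j$.
\item[(iii)] For every $s\in S$ there is a $j$ with $l(v)\notin P_j(s)$.
\end{itemize}
A move determines a state at every child $v'$ of $v$. Its orders are the restrictions of the $\pi'_j$ to $B(v')$. Its set consists of the following vectors:
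\begin{itemize}
\item[(A)] for each $s\in S$, the vector whose $j$th entry counts the symbols of $B(v')$ in $P_j(s)$;
\item[(B)] for each $u\in(B(v)\cup\{v\})\setminus B(v')$, the vector whose $j$th entry counts the symbols of $B(v')$ that precede $r(u)$ in $\pi'_j$.
\end{itemize}
A \emph{run} chooses a legal move at every vertex, starting from the roots. We show that a run exists if and only if there is a one-sided representation of dimension $d$.

\smallskip\noindent\emph{From a representation to a run.}
At each $v$, let $\pi'_j$ be the actual order of the end points of $B(v)\cup\{v\}$ in dimension $j$. Then (i) and (ii) hold. We maintain the following invariant: for each $s\in S$ there is an ancestor $u\notin B(v)$ of $v$ such that, for every $j$, the first $s_j$ symbols of $\pi_j$ lie to the left of $r_j(u)$.

For such a $u$, all of $P_j(s)$ lies to the left of $r_j(u)$. Hence vectors of type (A) inherit the invariant. Vectors of type (B) satisfy it by definition. Since $u\notin B(v)$, the vertices $u$ and $v$ are not adjacent. So $r_j(u)<l_j(v)$ for some $j$, and (iii) follows.

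\smallskip\noindent\emph{From a run to a representation.}
Process the vertices from the roots downwards, keeping $d$ lists of all end points placed so far. At $v$, insert first $r(v)$ and then $l(v)$ into list $j$. Each goes immediately before its successor in $\pi'_j$, or at the right end if it has no successor. The list then induces $\pi'_j$ on $B(v)\cup\{v\}$. The final lists define the intervals. By (i) and (ii), every edge is represented, and every non-neighbour of $v$ in $B(v)$ is separated from $v$ as required.

Now let $u\notin B(v)$ be an ancestor of $v$. Let $s(u,v)$ be the vector whose $j$th entry counts the end points of $B(v)$ to the left of $r_j(u)$. If an end point of $v$ is inserted into the gap of $\pi_j$ containing $r_j(u)$, then it lands to the right of $r_j(u)$. Consequently,
\begin{equation}\label{eqprefix}
\text{the end points of $B(v)\cup\{v\}$ to the left of $r_j(u)$ form exactly $P_j(s(u,v))$.}
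\end{equation}
We claim that $s(u,v)$ belongs to the set $S$ at $v$. This follows by induction from the roots. For a child $v'$ of $v$ and an ancestor $u\notin B(v')$ of $v'$, the vector $s(u,v')$ is supplied by (B) if $u\in B(v)\cup\{v\}$. Otherwise it is supplied by (A), in view of (\ref{eqprefix}). Finally, (iii) and (\ref{eqprefix}) give $r_j(u)<l_j(v)$ for some $j$.

\smallskip\noindent\emph{Running time.}
There are at most $((2w)!)^d\,2^{(2w+1)^d}=2^{2^{O(w\log w)}}$ states at a vertex. Call a state \emph{good} if some legal move from it produces good states at all children. We compute the good states from the leaves upwards. A run exists exactly when the states at the roots are good, and it can then be read off from the tables. \qed
\end{proof}

\noindent\emph{Proof of Corollary \ref{cortorso}.}
Let $G'$ be obtained from $G$ by deleting all edges of $G-X$. Take an elimination forest of the torso of width at most $w$. For each component $C$ of $G-X$, the set $N(C)$ is a clique of the torso, so it lies on a path from a root. Make the vertices of $C$ children of the deepest vertex of $N(C)$, or roots if $N(C)=\emptyset$. The result is an elimination forest $T'$ of $G'$ of width at most $w+1$.

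Only vertices of $X$ are ancestors in $T'$. Hence a box representation of $G$ and its mirror image form a one-sided representation of $(G',T')$, and Lemma \ref{lmdp} finds one of dimension at most $2\bx(G)$. In each of its dimensions, move the right end points of all vertices outside $X$ to a common point at the far right. This preserves the required separations and yields interval supergraphs of $G$.

Add $I_{T'}$, modified by treating each component $C$ as a single leaf. Now all non-edges that meet $X$ are separated. The $b$ given dimensions, with $X$ universal, separate the rest. \qed

\section{An Approximation Algorithm for $H$-Minor-Free Graphs}\label{secminor}
In this section we prove Theorem \ref{thminor} and Corollary \ref{corposet}. We use a decomposition theorem of DeVos et al.\ \cite{DeVos}, in the algorithmic form of Demaine, Hajiaghayi and Kawarabayashi \cite{DHK}.

\begin{lemma}[\cite{DHK}]\label{lmdhk}
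For every fixed graph $H$ there is a constant $c_H$ with the following property. For every $k\ge1$, the vertices of an $H$-minor-free graph can be partitioned in polynomial time into $k+1$ sets, any $k$ of which induce a graph of treewidth at most $c_Hk$.
\end{lemma}

Take such a partition $V_1,V_2,V_3$ for $k=2$. Apply Theorem \ref{thtw} to each graph $G-V_i$, and extend the resulting representation by making $V_i$ universal. Every non-edge avoids some $V_i$, so the three families together represent $G$. Their total dimension is at most
\[
\sum_{i=1}^3\bigl(2\bx(G-V_i)+1\bigr)\le6\bx(G)+3 .
\]
This proves Theorem \ref{thminor}.

If $G_P$ is the comparability graph of a height-two poset $P$, then $\bx(G_P)\le\dim(P)\le2\bx(G_P)$ \cite{ABhC}. (For a chain the dimension is one, and we treat this case separately.) Twice the dimension found above therefore lies between $\dim(P)$ and $12\dim(P)+6$. This proves Corollary \ref{corposet}.

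\section{The Time Needed for an Additive Approximation on Graphs of Bounded Treewidth}\label{seceth}
In this section we prove Theorem \ref{theth}.

\subsection{The upper bound}
Recursively removing a bag that leaves components of at most half the size gives an elimination forest $T$ of height $h=O(w\log n)$. We find the least $d$ such that $d$ interval supergraphs separate every non-adjacent pair consisting of a vertex and an ancestor, on either side. Clearly $d\le\bx(G)\le w+2$, and adding $I_T$ gives a box representation.

A state at $v$ now consists of $d$ orders of the end points of \emph{all} ancestors of $v$. A legal move inserts the end points of $v$ so that its box meets the box of an ancestor exactly when the two are adjacent. Every constraint concerns two vertices on a common path from a root. Hence a run exists exactly when the $d$ supergraphs exist, and they are obtained by list insertions as in Lemma \ref{lmdp}. There are at most $((2h)!)^d$ states at a vertex, which is $n^{O(\log\log n)}$ for fixed $w$. This proves part (a).

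\medskip
The lower bound has three steps. We first encode a formula with $\nu$ variables in a linear order of $O(\nu/\log\nu)$ elements. We then store that order on a path of \emph{obstacles}, which is inspected by a forest of \emph{probes}. Finally we interleave a constant number of copies of the path in all possible ways, so that a few extra dimensions cannot help all the copies.

\subsection{An ordering problem}
An \emph{ordering instance} has variables $y_1,\dots,y_D$ and a set of clauses. Each clause is a nonempty disjunction of comparisons $y_k<y_{k'}$ whose left sides are distinct. The instance is satisfiable if some linear order of the variables satisfies all clauses. The next lemma uses the standard grouping of variables; see \cite{LMS}.

\begin{lemma}\label{lmorder}
A 3-SAT formula with $\nu\ge4$ variables can be transformed in polynomial time into an equisatisfiable ordering instance with $D=O(\nu/\log\nu)$.
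\end{lemma}
\begin{proof}
Split the Boolean variables into groups of size $b=\lfloor\frac12\log_2\nu\rfloor$, adding dummy variables if necessary. Number the assignments to a group by $1,\dots,K$, where $K=2^b$. Introduce a variable $x_g$ for each group $g$, and variables $z_1,\dots,z_{3K}$ with the unit clauses $z_i<z_{i+1}$.

Consider a clause of the formula that involves the distinct groups $g_0,\dots,g_q$, where $q\le2$. For each tuple $(a_0,\dots,a_q)$ of assignments that falsifies it, add the disjunction over $s=0,\dots,q$ of
\[
x_{g_s}<z_{3a_s-3}\quad(\text{if }a_s>1)\qquad\text{and}\qquad z_{3a_s+s}<x_{g_s}\quad(\text{if }a_s<K).
\]
The left sides are distinct, since the indices $3a_s+s$ differ modulo $3$.

Given a satisfying assignment, place $x_g$ between $z_{3a-1}$ and $z_{3a}$, where $a$ is the assignment to $g$. Every falsifying tuple differs from the satisfying assignment at some $s$, and then one of the two comparisons for $s$ holds. Conversely, given a satisfying order, assign to $g$ the least $a$ with $x_g<z_{3a}$, or $K$ if there is none. Each of the two comparisons implies that $g_s$ is not assigned $a_s$. So no clause of the formula is falsified. \qed
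\end{proof}

\subsection{Obstacles and probes}
Let $X$ and $Y$ be disjoint sets of vertices of a graph. An \emph{$(X,Y)$-labelling} is a function $f:X\cup Y\to\mathbb{R}$ such that $f(x)\ge f(y)$ for every edge $xy$ with $x\in X$ and $y\in Y$. It \emph{separates} $x\in X$ and $y\in Y$ if $f(x)<f(y)$, and it separates no other pairs. One may think of $x$ as the half-line $(-\infty,f(x)]$ and of $y$ as $[f(y),\infty)$.

Given an ordering instance, let $N=3D$. We define a graph $Q$ as the disjoint union of a path $o_1,\dots,o_N$ of \emph{obstacles} and a forest $\Pi$ of \emph{probes}. For each clause, $\Pi$ contains a \emph{main} path $p_1,\dots,p_N$. For each comparison $y_k<y_{k'}$ in that clause, it also contains a \emph{side} path $p'_1,\dots,p'_N$ and the \emph{link} edge $p_{3k-2}\,p'_{3k'-1}$. The ends of links are \emph{marked}. Each marked probe lies on exactly one link.

The \emph{index} of a vertex is its position on its path, and its \emph{residue} is its index modulo $3$. We specify ten pairs $(X,Y)$. Below, $\rho\in\mathbb{Z}_3$ and $\kappa\in\{\text{main},\text{side}\}$.
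\begin{itemize}
\item[] $C_{\rho,\kappa}$: The set $X$ consists of the obstacles $o_i$ with $i\equiv\rho$ and $i<N$, and the $\kappa$-probes of residue $\rho+1$. The set $Y$ consists of the obstacles $o_i$ with $i\equiv\rho+1$ and $i>1$, and the $\kappa$-probes of residue $\rho$.
\item[] $R_\rho$: The set $X$ consists of the obstacles of residue $\rho$, and $Y$ of the probes of the other two residues.
\item[] $W$: The set $X$ consists of the obstacles of residue $1$ and the marked side probes. The set $Y$ consists of the obstacles of residue $2$ and the marked main probes.
\end{itemize}

\begin{lemma}\label{lmprobe}
The ordering instance is satisfiable if and only if there are labellings for these ten pairs that together separate every obstacle from every probe.
\end{lemma}
\begin{proof}
Suppose that such labellings exist. Consider a path $p_1,\dots,p_N$ of probes of either kind $\kappa$. The pair $o_i,p_i$ can be separated in only three ways:
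\begin{itemize}
\item[--] \emph{forwards}, by $C_{i,\kappa}$, if $i<N$;
\item[--] \emph{backwards}, by $C_{i-1,\kappa}$, if $i>1$;
\item[--] by $W$, if $p_i$ is marked.
\end{itemize}
If pair $i$ were separated forwards and pair $i+1$ backwards, then the labelling for $C_{i,\kappa}$ would satisfy
\[
f(o_i)<f(p_i)\le f(p_{i+1})<f(o_{i+1})\le f(o_i),
\]
which is impossible. Pair $1$ is not separated backwards, and pair $N$ is not separated forwards. Hence, on every path, some pair $o_i,p_i$ is separated by $W$.

Let $f$ be the labelling for $W$. On the main path of a clause, let $o_{3k-2},p_{3k-2}$ be a pair separated by $f$, and let $p'_{3k'-1}$ be the other end of the link at $p_{3k-2}$. This is the only marked probe on its side path, so $f$ separates it from $o_{3k'-1}$. Therefore
\[
f(o_{3k-2})<f(p_{3k-2})\le f(p'_{3k'-1})<f(o_{3k'-1})\le f(o_{3k'-2}).
\]
So ordering the variables $y_k$ by $f(o_{3k-2})$, with ties broken arbitrarily, satisfies every clause.

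Conversely, suppose that a satisfying order is given, in which $y_k$ has rank $\lambda_k\in\{1,\dots,D\}$. For $R_\rho$, label $X$ with $0$ and $Y$ with $1$. This separates all obstacles from all probes of a different residue.

Choose one true comparison in each clause. Call the marked main probes of the chosen comparisons \emph{active}, and call all marked side probes active as well. Every path of probes then has exactly one active vertex. For $W$, label both $o_{3k-2}$ and $o_{3k-1}$ with $\lambda_k$. Label both ends of the link of a chosen comparison $y_k<y_{k'}$ with $\lambda_k+\frac12$, and both ends of every other link with $0$. Every edge between $X$ and $Y$ has equal labels at its ends, so this is a labelling. It separates each active probe from the obstacle of the same index.

On a path of probes whose active vertex has index $i^*$, define for $0\le j\le N$
\[
g(j)=\begin{cases}j+\frac12&\text{if }j<i^*,\\[2pt] j-\frac12&\text{if }j\ge i^*.\end{cases}
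\]
For $C_{\rho,\kappa}$ and each $i\equiv\rho$, label $o_i$ and $o_{i+1}$ with $i$, and label $p_i$ and $p_{i+1}$ on each $\kappa$-path with $g(i)$, whenever these vertices exist and lie in $X\cup Y$. Again every edge between $X$ and $Y$ has equal labels at its ends.

Consider $o_i$ and $p_j$ with $i\equiv j$. If $i<j$ or $i=j<i^*$, then $i<N$ and $i<g(j)$, so $C_{i,\kappa}$ separates them. If $i>j$ or $i=j>i^*$, then $i>1$ and $g(j-1)<i-1$, so $C_{i-1,\kappa}$ separates them. The remaining case $i=j=i^*$ is covered by $W$. \qed
\end{proof}

\subsection{Forcing the labellings}
To \emph{anchor} a list of pairs $(X,Y)$ in a graph $G_0$, add three pairwise non-adjacent vertices $a^-,a^0,a^+$ for each pair. Join $X$ to $a^-$ and $a^0$, and join $Y$ to $a^0$ and $a^+$. Join every other vertex, including the anchors of the other pairs, to all three. Let $G$ be the resulting graph.

\begin{lemma}\label{lmanchor}
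Suppose that $q$ pairs have been anchored.
\begin{itemize}
\item[(a)] For each pair $(X,Y)$ and each $(X,Y)$-labelling $f$ of $G_0$, there is an interval supergraph of $G$ that separates all pairs separated by $f$ and all non-edges containing an anchor of $(X,Y)$.
\item[(b)] In a box representation of $G$ of dimension $d$, all but at most $2(d-q)$ dimensions can be assigned to distinct pairs $(X,Y)$ so that the following holds. On the vertices of $G_0$, a dimension assigned to $(X,Y)$ separates exactly the pairs separated by some $(X,Y)$-labelling.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Choose $L>\max|f|$. Give $x\in X$ the interval $[-2L,f(x)]$, and give $y\in Y$ the interval $[f(y),2L]$. Give $a^-,a^0,a^+$ the intervals $\{-2L\}$, $[-L,L]$ and $\{2L\}$. Make all other vertices universal.

(b) Say that a dimension \emph{serves} a triple of anchors if it separates two of its members. Every triple is served. By Lemma \ref{lmgap}, no dimension serves two triples. So at most $d-q$ triples are served by more than one dimension. To each of the other triples, assign its unique dimension. At most $d-(q-(d-q))=2(d-q)$ dimensions remain.

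An assigned dimension separates all three anchors of its triple. Choose a point $\gamma$ between $a^-$ and $a^0$, and a point $\gamma'$ between $a^0$ and $a^+$. After a reflection we may assume that $\gamma\le\gamma'$. By Lemma \ref{lmgap}, the vertices of $X$ contain $\gamma$, those of $Y$ contain $\gamma'$, and the other vertices of $G_0$ contain both. Hence the only separated pairs in $G_0$ are those with $x\in X$, $y\in Y$ and $r(x)<l(y)$. Put $f(x)=r(x)$ and $f(y)=l(y)$. \qed
\end{proof}

\subsection{Interleaving the copies}
Fix a constant $m$, and call $1,\dots,m$ \emph{colours}. We build a rooted tree $T$ whose nodes are words over the colours. Each node holds some vertices of a graph $G_0$.

A word is \emph{inner} if every colour occurs in it at most $N-1$ times. An inner word $\sigma$ has the $m$ children $\sigma\alpha$, and the other nodes are leaves. The root is the empty word. It holds one obstacle of index $1$ of each colour. The \emph{current} obstacle of colour $\alpha$ at an inner node is the deepest obstacle of that colour on the path from the root. Let $\sigma$ be inner, and let its current obstacle $o$ of colour $\alpha$ have index $i$.
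\begin{itemize}
\item[--] If $i<N$, then $\sigma\alpha$ is inner. It holds one new obstacle, of colour $\alpha$ and index $i+1$, adjacent to $o$.
\item[--] If $i=N$, then $\sigma\alpha$ is a leaf. It holds a copy of $\Pi$ of colour $\alpha$. Every probe of this copy is adjacent to the $m-1$ current obstacles at $\sigma$ whose colour is \emph{not} $\alpha$.
\end{itemize}
There are no other edges. Thus the probes at a leaf $\sigma\alpha$, together with the obstacles of colour $\alpha$ above it, induce a copy of $Q$.

For each colour $\alpha$ we anchor eleven pairs. Ten are the pairs of Lemma \ref{lmprobe}, with every vertex of $Q$ replaced by all its copies of colour $\alpha$. In the eleventh, called $E_\alpha$, the set $X$ consists of the obstacles of colour $\alpha$, and $Y$ of the probes of all other colours. Let $G$ be the resulting graph.

\begin{lemma}\label{lmgapeth}
The graph $G$ has treewidth at most $34m+1$. If the ordering instance is satisfiable, then $\bx(G)\le11m+5$. Otherwise $\bx(G)\ge11m+m/4$.
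\end{lemma}
\begin{proof}
\emph{Treewidth.} For an inner node, take a bag with the obstacles that are current at that node or at its parent. At a leaf, take a tree decomposition of $\Pi$ of width one and add the $m$ obstacles current at the parent to every bag. Finally add all $33m$ anchors to every bag.

\smallskip\noindent\emph{The satisfiable case.}
For each colour, use the ten labellings of Lemma \ref{lmprobe}, giving every copy of a vertex the label of the original. These are labellings of $G_0$, since every edge within one colour is a copy of an edge of $Q$. For $E_\alpha$, label each obstacle with its index, and each probe with the index of its neighbouring obstacle of colour $\alpha$.

By Lemma \ref{lmanchor}(a), we obtain $11m$ dimensions. They separate every non-edge containing an anchor, and every probe from every non-adjacent obstacle above it in $T$. The obstacles induce a forest, and so do the probes. So four further dimensions separate all non-edges within these two sets \cite{Scheinerman}. In one last dimension, give each vertex the interval of its node in $I_T$ and make the anchors universal. This separates every probe from the obstacles that are not above it.

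\smallskip\noindent\emph{The unsatisfiable case.}
Suppose that $G$ has a representation of dimension $d<11m+m/4$. Apply Lemma \ref{lmanchor}(b), and call the unassigned dimensions \emph{free}. There are fewer than $m/2$ of them.

At an inner node, consider the obstacles on the path from the root. Call one of them \emph{extreme} if, in some free dimension, it has the smallest right end point or the largest left end point among these obstacles. Fewer than $m$ obstacles are extreme.

We walk down $T$, keeping every extreme obstacle current. This holds at the root. At an inner node $\sigma$, choose a colour $\alpha$ whose current obstacle is not extreme, and move to $\sigma\alpha$. If this node is inner, then each of its extreme obstacles is either the new obstacle or was extreme at $\sigma$. In both cases it is current.

The walk ends at a leaf $\sigma\alpha$. Every extreme obstacle at $\sigma$ is current and has a colour other than $\alpha$, so it is adjacent to all probes of this leaf. Let $p$ be such a probe, and let $o$ be any obstacle above it. In each free dimension $j$ there are therefore neighbours $u,u'$ of $p$ with
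\[
l_j(p)\le r_j(u)\le r_j(o)\qquad\text{and}\qquad r_j(p)\ge l_j(u')\ge l_j(o).
\]
So no free dimension separates $o$ from $p$.

Now consider the copy of $Q$ of colour $\alpha$ at this leaf. Each of its obstacles is separated from each of its probes by an assigned dimension. That dimension is not assigned to a pair of another colour, since such a pair contains no obstacle of colour $\alpha$. It is not assigned to $E_\alpha$ either, since that pair contains no probe of colour $\alpha$. Hence labellings for the ten pairs of $Q$ separate all obstacles from all probes; for a pair with no assigned dimension we take a constant labelling. By Lemma \ref{lmprobe} the ordering instance is satisfiable, a contradiction. \qed
\end{proof}

To prove Theorem \ref{theth}(b), choose $m>170+34c$ and put $w=34m+1$. Then
\[
1.02(11m+5)+c<11m+m/4,
\]
so an algorithm as in the theorem distinguishes the two cases of Lemma \ref{lmgapeth}. Start from a formula with $\nu$ variables and apply Lemma \ref{lmorder}. The tree $T$ has depth at most $mN=O(\nu/\log\nu)$, and $\Pi$ has size polynomial in $\nu$. So $G$ has $n=2^{O(\nu/\log\nu)}$ vertices and can be constructed in time $2^{O(\nu/\log\nu)}$. A running time of $n^{o(\log\log n)}$ is then $2^{o(\nu)}$, contradicting ETH. \qed

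\section{Hardness of Approximation on Minor-Closed Classes}\label{secnp}
In this section we prove Theorem \ref{thnp}. We first create a gap between three and four dimensions, and then amplify it.

\begin{lemma}\label{lmbase}
Consider a graph $Q$, a set of $14$ \emph{special} vertices whose deletion leaves a planar graph, and a set of non-edges called \emph{demands}, each containing a special vertex. It is NP-hard to decide whether three interval supergraphs of $Q$ can together separate all demands.
\end{lemma}
\begin{proof}
We reduce from 3-colourability of planar graphs \cite{GJS}. We first pass to list colouring of bipartite planar graphs, whose hardness is known (see \cite{Krat93}). Give every original vertex the list $\{1,2,3\}$. Replace each edge $uv$ by three paths $u,x_1,x_2,x_3,v$, one for each cyclic shift $(i,j,k)$ of $(1,2,3)$. Give $x_1,x_2,x_3$ the lists $\{i,j\},\{j,k\},\{k,i\}$. Such a path can be coloured unless both $u$ and $v$ have colour $i$. We obtain a bipartite planar graph $\Gamma$, with sides $A,A'$ and lists $L(x)$, which is list colourable exactly when the original graph is 3-colourable.

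To form $Q$, add the special vertices $z,z'$ and $a_i,b_i,a'_i,b'_i$ for $i=1,2,3$, with the following edges.
\begin{itemize}
\item[--] Join $z$ to $z'$, to all of $A'$, and to all $a_i,b_i$.
\item[--] Join $z'$ to all of $A$ and to all $a'_i,b'_i$.
\item[--] For $i\ne j$, join each of $a_i,b_i,a'_i,b'_i$ to each of $a_j,b_j,a'_j,b'_j$.
\item[--] For $i\notin L(x)$, join $x$ to $a_i,b_i$ if $x\in A$, and to $a'_i,b'_i$ if $x\in A'$.
\end{itemize}
The demands are $zx$ for $x\in A$, $z'x$ for $x\in A'$, and all $a_ib_i$ and $a'_ib'_i$.

Suppose that three dimensions separate all demands. By Lemma \ref{lmgap}, they can be numbered so that dimension $i$ separates both $a_ib_i$ and $a'_ib'_i$. Colour each $x\in A\cup A'$ by a dimension that separates its demand. If $i\notin L(x)$, then both ends of this demand are common neighbours of $a_i,b_i$ or of $a'_i,b'_i$, so $x$ does not get colour $i$. If $xy$ is an edge with $x\in A$ and $y\in A'$, then $z'$ and $y$ are common neighbours of $z$ and $x$, so $x$ and $y$ get different colours.

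Conversely, take a list colouring of $\Gamma$. In dimension $i$, place $a_i,b_i,a'_i,b'_i$ at the points $-4,-3,3,4$. Give $z$ the interval $[-5,1]$ and $z'$ the interval $[-1,5]$. Place the vertices of colour $i$ at the point $2$ if they are in $A$, and at $-2$ if they are in $A'$. Give all other vertices the interval $[-5,5]$. These three interval supergraphs separate all demands. \qed
\end{proof}

A family of sets is \emph{intersecting} if no two of its members are disjoint. The next lemma is a weak form of known bounds on multicolourings of Kneser graphs; see \cite{Stahl,HX}. We include the short argument.

\begin{lemma}\label{lmkneser}
If every triple from $\{1,\dots,t\}$ belongs to at least four of $d$ intersecting families of triples, then $d\ge2t-O(t^{2/3})$.
\end{lemma}
\begin{proof}
Assume that $d\le2t$. For each family whose members have a common element, choose one such element as its \emph{centre}. A family without a centre has at most $9t$ members. Indeed, fix a member $F$, and for each $a\in F$ fix a member $F_a$ avoiding $a$. Every member contains some $a\in F$ and some element of $F_a$, so it contains one of nine fixed pairs.

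Let $U$ be the set of elements that are the centre of at most one family. Then $d\ge2(t-|U|)$. A triple from $U$ belongs to at most three families with a centre, and hence to some family without one. So $\binom{|U|}{3}\le9td\le18t^2$, which gives $|U|=O(t^{2/3})$. \qed
\end{proof}

Fix a large constant $t$. Let $F_1,\dots,F_M$ be a sequence in which every triple from $\{1,\dots,t\}$ occurs exactly four times. Given an instance $Q$ of Lemma \ref{lmbase}, we arrange copies of $Q$ in a rooted tree with $M$ levels. Level $1$ has a single copy. Each copy at a level below $M$ has one child copy for each of its demands.

Let $K$ be a copy at level $j$. For $i<j$, let $e_i$ be the demand at level $i$ through which $K$ descends. Join both ends of $e_i$ to all vertices of $K$ if $F_i\cap F_j=\emptyset$. There are no other edges between copies. The resulting graph $G$ has size polynomial in that of $Q$.

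\begin{lemma}\label{lmamplify}
The graph $G$ has no $K_{2M+19}$ minor. If three interval supergraphs of $Q$ separate all demands, then $\bx(G)\le t+17$. Otherwise $\bx(G)\ge2t-O(t^{2/3})$.
\end{lemma}
\begin{proof}
\emph{Minors.} For each copy $K$ at level $j$, take a bag consisting of $V(K)$ and the ends of $e_1,\dots,e_{j-1}$. These bags form a tree decomposition. Make the intersection of any two adjacent bags a clique. Since every demand contains a special vertex, each bag still induces a graph that becomes planar on deleting at most $2M+14$ vertices. Such a graph has no $K_{2M+19}$ minor, and this property is preserved under clique-sums.

\smallskip\noindent\emph{The upper bound.}
For each $\alpha\in\{1,\dots,t\}$ we define one dimension. If $\alpha$ is the $k$th smallest element of $F_i$, represent every copy at level $i$ by the $k$th of the three given supergraphs. Place all copies represented in this way on pairwise disjoint segments, and make all other vertices universal. This is an interval supergraph of $G$, because edges between copies join levels with disjoint triples. These $t$ dimensions separate all demands. They also separate any two vertices in different copies whose triples intersect.

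Let $Q^+$ be obtained from $Q$ by adding each demand $e$ as an edge, together with a new vertex $w_e$ adjacent to the two ends of $e$. Deleting the special vertices leaves a planar graph, so $\bx(Q^+)\le3+14$ \cite{Thomassen,Roberts}. Fix a representation of $Q^+$ in $\mathbb{R}^{17}$ with distinct end points. The boxes of $w_e$ and of the two ends of $e$ meet pairwise, so their intersection $Z_e$ is a box with nonempty interior. The boxes $Z_e$ are pairwise disjoint, and $Z_e$ meets the box of no other vertex of $Q$.

Use this representation for the root copy. Recursively, place a scaled copy of it inside $Z_e$ for the child belonging to $e$. In the resulting $17$ dimensions, two vertices of $G$ meet in exactly the following cases:
\begin{itemize}
\item[--] they form an edge or a demand of one copy;
\item[--] one is an end of a demand $e$, and the other lies in a copy descending through $e$.
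\end{itemize}
These cases include all edges of $G$. Every non-edge among them is a demand or lies between two copies with intersecting triples, so it is separated by the first $t$ dimensions.

\smallskip\noindent\emph{The lower bound.}
Take a representation of $G$ of dimension $d$. We walk down the tree and hand out triples to dimensions. In the copy reached at level $i$, at least four different dimensions each separate some demand. The triple $F_i$ has been handed out at most three times so far. So we can choose a dimension that has not received $F_i$ and that separates a demand $e_i$ of this copy. Hand $F_i$ to that dimension and, if $i<M$, descend through $e_i$.

If $i<j$ and $F_i\cap F_j=\emptyset$, then both ends of $e_j$ are common neighbours of the ends of $e_i$. By Lemma \ref{lmgap}, no dimension separates both demands. Hence each dimension receives an intersecting family. Every triple is handed to four different dimensions, so Lemma \ref{lmkneser} applies. \qed
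\end{proof}

Given $\epsilon$ and $c$, choose $t$ so large that $(2-\epsilon)(t+17)+c$ is smaller than the lower bound in Lemma \ref{lmamplify}, and put $h=2M+19$. An algorithm as in Theorem \ref{thnp} would then decide the problem of Lemma \ref{lmbase}. This proves Theorem \ref{thnp}. \qed

\end{document}
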